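\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\X{\mathbb X}
\def\Y{\mathbb Y}
\def\F{\mathbb F}
\def\N{\mathcal N}
\def\bm{\mathfrak m}
\def\BM{\bar{\mathfrak m}}
\def\1{^{-1}}
\def\Ci{{\bigcirc}}
\def\Sq{{\square}}
\def\Ra{{>}}
\def\La{{<}}
\def\pni{\hfill$\vartriangleright$}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Algebraic real Lefschetz fibrations]
{Which real elliptic Lefschetz fibrations\\ are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
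We prove that a real Jacobian elliptic Lefschetz fibration over the sphere,
with at least one real singular fiber, is algebraic if and only if its
monodromy factorization lifts in a prescribed way from the modular group to a
free group. For totally real fibrations this can be tested in cubic time.
Degtyarev and Salepci showed that maximal fibrations are algebraic. We show
that among the $(M-\kappa)$-fibrations the proportion of algebraic ones tends
to $2^{-\kappa}$, and we find all non-algebraic $(M-1)$-fibrations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
By the theorem of Moishezon and Livn\'e~\cite{Moishezon}, every relatively
minimal elliptic Lefschetz fibration over~$S^2$ with singular fibers comes from
an algebraic surface. With a real structure added, this is false, as
Salepci~\cite{Salepci} discovered. Degtyarev and Salepci~\cite{DS} name the
recognition of the algebraic fibrations as one of the major questions of the
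subject. They prove that a Jacobian fibration is algebraic if it is maximal in
the sense of the Smith inequality. Beyond the maximal case they have two
necessary inequalities, and they ask for a criterion. In particular, they ask
whether the $3596$ totally real fibrations with $24$ singular fibers that
satisfy both inequalities are all algebraic.

The related question on the \emph{real part} alone has been studied in terms of
trigonal curves. Orevkov~\cite{Orevkov:Riemann} reduced it to the existence of
a dessin, which gives a decision procedure by a finite search, see
also~\cite{Brugalle}; we know of no polynomial bound for this search.
Bertrand and Brugall\'e~\cite{BB} proved that patchworked trigonal curves are
algebraic. The algebraic $M$- and $(M-1)$-curves are classified
in~\cite{DIK}, and the curves with all singular fibers real are studied
in~\cite{DIZ,Zvonilov}. In general, however, a fibration is not determined by
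its real part.

In this paper we give a necessary and sufficient condition for a fibration to
be algebraic, and we use it to measure how quickly algebraicity is lost as one
moves away from the maximal case.

\subsection{Principal results}\label{s.results}
Throughout, a \emph{fibration} is a relatively minimal real elliptic Lefschetz
fibration $p\colon X\to S^2$ that has a real section and at least one real
singular fiber, and is \emph{directed}, \emph{i.e.}, the equator of~$S^2$ is
oriented. It is \emph{algebraic} if there are complex structures making $p$ and
the section holomorphic and the real structures anti-holomorphic. Let $p$ have
$2n$ real singular fibers and $w$ pairs of conjugate ones. Then $n+w=6k$, where
$\chi(X)=12k$. If $w=0$, the fibration is \emph{totally real}.

The real critical values cut the equator into $n$ \emph{stones}, over which the
fibers have two real components, and $n$ \emph{gaps}. Each real critical point
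is a saddle or an extremum of $p|_{X_\R}$. A stone is denoted by~$\Sq$ if it
joins two saddles and by~$\Ci$ if it joins two extrema; these stones are
\emph{ovals}. It is denoted by~$\Ra$ if it leads from a saddle to an extremum
and by~$\La$ in the opposite case; these are \emph{zigzags}. The cyclic word
$\N=S_1\ldots S_n$ of stones is the \emph{necklace} of~$p$. A gap is
\emph{essential} if it joins a saddle and an extremum. We denote by~$z$ the
number of zigzags and by~$s$ that of essential gaps; $z+s$ is even.

Let $\F$ be the free group on $x,y$, let $t:=(xy)\1$, and let
\[
\pr\colon\F\to\Gamma:=PSL(2,\Z)=\langle\X,\Y:\X^3=\Y^2=1\rangle,
\qquad x\mapsto\X,\quad y\mapsto\Y.
\]
The Dehn twists in~$\Gamma$ are the conjugates of $\pr t$. Put
$e:=x\1y\1x\1$ and define
\[
\omega(\N):=a_1g_1\ldots a_ng_n,
\]
where $a_i=y$ if $S_i$ is an oval, $a_i$ is empty if $S_i$ is a zigzag,
$g_i=e$ if the gap following~$S_i$ is essential, and $g_i=x$ otherwise. The
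singular fibers over the upper hemisphere give a factorization of
$\pr\omega(\N)$ into $w$ Dehn twists. Its Hurwitz class is the
\emph{pendant} of~$p$. The necklace and the pendant determine~$p$, see
subsection~\ref{s.pendants}.

\begin{definition}
A factorization in~$\F$ is \emph{admissible} if each factor is conjugate to
$x^3$, $y^2$, or~$t$. Its \emph{image} is obtained by applying $\pr$ and
omitting the trivial factors.
\end{definition}

\begin{theorem}\label{th.main}
A fibration with necklace~$\N$ is algebraic if and only if its pendant is
represented by the image of an admissible factorization of $\omega(\N)$.
\end{theorem}

In particular, a totally real fibration is algebraic if and only if
$\omega(\N)$ is a product of conjugates of $x^3$ and~$y^2$.

\begin{theorem}\label{th.algorithm}
Given $\N$ and~$k$, one can decide in $O(n^3(w+1)^2)$ arithmetic operations
whether $\N$ is the necklace of an algebraic fibration with $12k$ singular
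fibers. Hence $O(n^3)$ operations suffice to decide whether a totally real
fibration is algebraic.
\end{theorem}

For $w>0$ we obtain an explicit finite list of the algebraic pendants on a
given necklace, see Propositions~\ref{prop.diagrams} and~\ref{prop.stable}. We
do not address the Hurwitz equivalence problem, which arises when a given
factorization is compared with this list. The two inequalities mentioned above
are the abelianization of Theorem~\ref{th.main}, and the question on the $3596$
fibrations has a negative answer, see subsection~\ref{s.observations}.

One has $\beta_*(X_\R)=\beta_*(X)-2\kappa$, where $\beta_*$ is the total
$\Z_2$-Betti number and
\[
\kappa:=z+w-2
\]
is the \emph{defect}, see~\cite[\S4.5]{DS}. Maximal fibrations are those with
$\kappa=0$. Our main application is that each unit of defect halves the chance
of being algebraic.

\begin{theorem}\label{th.density}
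Fix $\kappa\ge0$ and let $k\to\infty$. The number of isomorphism classes of
fibrations of defect~$\kappa$ with $12k$ singular fibers is asymptotic to
\[
\frac92\cdot\frac{6^\kappa}{\kappa!\,(\kappa+2)!}\,k^{2\kappa}4^k,
\]
and the proportion of algebraic ones among them tends to $2^{-\kappa}$. The
limit is the same if $w\le\kappa+2$ is also fixed, for instance among totally
real fibrations.
\end{theorem}

For $\kappa=1$ the criterion has a closed form. The essential gaps cut the
necklace into \emph{strings} of stones.

\begin{theorem}\label{th.M-1}
A fibration of defect~$1$ is non-algebraic if and only if $s=2k-w+1$ and
exactly three strings have even length.
\end{theorem}

At the other end of the range, algebraicity returns.

\begin{theorem}\label{th.third}
Let $0<n\le6k$. The fibrations with $12k$ singular fibers, $2n$ of them real,
are all algebraic if and only if $n\le2k$.
\end{theorem}

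\subsection{Contents of the paper}
Section~\ref{S.prelim} collects the known facts that we need and puts a dessin
in a normal form along the equator. Theorems~\ref{th.main}
and~\ref{th.algorithm} are proved in Section~\ref{S.criterion}, and the other
three theorems in Section~\ref{S.appl}. Statements quoted from the literature
end with~$\vartriangleright$.

\section{Fibrations and dessins}\label{S.prelim}

\subsection{Pendants}\label{s.pendants}
We follow the conventions of~\cite{DS}. Hurwitz equivalence is always the
strong one, with no global conjugation. Let $B_+$ be the hemisphere bounded by
the oriented equator. The first homology of a fiber over a gap has a canonical
basis, up to sign. In these bases, the monodromy along a path in~$B_+$ that
bypasses one stone is
\[
\bm(\Sq)=\X^2\Y\X^2,\quad \bm(\Ci)=\Y\X^2\Y\X^2\Y,\quad
\bm(\Ra)=\X\Y,\quad \bm(\La)=\Y\X,
\]
see~\cite[Table~1]{DS}. Put $P_i:=\X\1$ if $S_i$ starts at a saddle and
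$P_i:=\Y\X\1$ otherwise. A direct check gives
\begin{equation}\label{eq.P}
\bm(S_i)=P_i\cdot\pr(a_ig_i)\cdot P_{i+1}\1.
\end{equation}
Choose the base point just before~$S_1$. The singular fibers inside~$B_+$ give a
factorization of $\bm(S_1)\ldots\bm(S_n)$. We conjugate it by~$P_1$ to obtain a
factorization of $\pr\omega(\N)$. Thus, a \emph{pendant on}~$\N$ is a Hurwitz
class of factorizations of $\pr\omega(\N)$ into Dehn twists. A \emph{rotation}
moves $S_1$ to the end of~$\N$ and conjugates the pendant by $\pr(a_1g_1)$.

\begin{theorem}[see {\cite[\S4.4]{DS}}]\label{th.DS}
Isomorphism classes of fibrations correspond bijectively to the pairs
consisting of a necklace and a pendant on it, up to rotation. \pni
\end{theorem}

\subsection{Dessins}
An algebraic fibration is a double covering of the Hirzebruch
surface~$\Sigma_{2k}$ ramified at the exceptional section and a real trigonal
curve~$C$. The curve is covered by two real surfaces. Their necklaces are
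\emph{dual}: saddles and extrema are interchanged.

The dessin of~$C$ is the graph $j\1(\R\cup\infty)\subset S^2$, where $j$ is the
functional invariant. The preimages of $0$, $1$, $\infty$ are $\bullet$-,
$\circ$-, $\times$-vertices. The other critical points on the graph are
\emph{monochrome} vertices. The edges over $(-\infty,0)$, $(0,1)$, $(1,\infty)$
are \emph{solid}, \emph{bold}, \emph{dotted}, and they are directed by
increasing~$j$. After a small perturbation $C$ is \emph{generic}, and then the
graph has the following properties.
\begin{enumerate}
\item It is symmetric and contains the equator. All monochrome vertices are
real, have valency~$4$, and meet edges of one kind only.
\item A $\bullet$-vertex has three incoming solid and three outgoing bold
edges. A $\circ$-vertex has two incoming bold and two outgoing dotted edges. A
$\times$-vertex has one incoming dotted and one outgoing solid edge.
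\item The boundary of each region is directed by an orientation of the region.
\item There is no directed cycle all of whose vertices are monochrome.
\end{enumerate}
Any graph with these properties is called a \emph{dessin}. It need not be
connected.

The singular fibers lie over the $\times$-vertices, and the stones are the
maximal real dotted segments. Two real critical points are of the same type
(saddle or extremum) if and only if they are separated by an even number of
real $\circ$-vertices, see~\cite[\S5.5]{DS}.

We need the following elementary moves, described in~$B_+$. The moves
\emph{$\bullet$-in} and \emph{$\circ$-in} apply to a real monochrome vertex
whose two real neighbors are both $\bullet$- or both $\circ$-vertices. They
replace these three vertices by an inner vertex of the same kind and one real
monochrome vertex. A \emph{bridge} is a real edge joining two monochrome
vertices. To \emph{destroy} it, one erases both vertices and connects their two
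inner edges. This is allowed if the result satisfies~(4).

\begin{theorem}[see \cite{Orevkov:Riemann,DIK} and {\cite[\S3.2]{DIZ}}]
\label{th.dessins}
Every dessin is the dessin of a generic real trigonal curve. Curves whose
dessins differ by an elementary move are equivariantly deformation equivalent,
with no confluence of singular fibers. \pni
\end{theorem}

\subsection{Reduced dessins}\label{s.reduced}
Call a dessin with real $\times$-vertices \emph{reduced} if the vertices
between any two consecutive real $\times$-vertices are as in the following
table. The last column lists the solid and dotted edges attached to them from
inside~$B_+$.
\[
\begin{tabular}{lll}
\hline
Segment&Vertices&Inner solid and dotted edges\\
\hline
oval&one monochrome&dotted\\
zigzag&$\circ$&none\\
inessential gap&one monochrome&solid\\
essential gap&$\bullet$, $\circ$, $\bullet$&solid, dotted, solid\\
\hline
\end{tabular}
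\]

\begin{lemma}\label{lem.reduced}
Every algebraic fibration is isomorphic to one with a reduced dessin.
\end{lemma}

\begin{proof}
In the deformation class, choose a generic curve whose dessin has the fewest
real vertices. Suppose that it has a bridge, and take one on which the
variation of~$j$ is smallest. Its ends are a local minimum~$u$ and a local
maximum~$v$ of~$j$ on the equator. Let $u'$ and~$v'$ be the other real neighbors
of $u$ and~$v$. By the choice of the bridge,
$j(v')\le j(u)<j(v)\le j(u')$. Destroying the bridge creates a real edge
from~$v'$ to~$u'$ and an inner edge, and the old values of~$j$ increase along
both. Hence the move is allowed, contrary to minimality.

So the real neighbors of a monochrome vertex are not monochrome. They are of
the same kind, because $j$ has an extremum between them. Since neither
$\bullet$-in nor $\circ$-in applies, both are $\times$-vertices. Finally, by~(2)
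and~(3), a segment with no monochrome vertices is either
$\times,\circ,\times$ or $\times,\bullet,\circ,\bullet,\times$.
\end{proof}

Let $\Pi\subset\C$ be the complement of the rays $(-\infty,0]$ and
$[1,\infty)$. Identify $\F$ with $\pi_1(\C\smallsetminus\{0,1\},\Pi)$, where $x$
and~$y$ are the small counterclockwise loops about $0$ and~$1$. Then $t$ is a
positive loop about~$\infty$. Let $\Omega$ be the disk~$B_+$ minus a thin
collar, with the base point near the beginning of~$S_1$. Let $\Omega^\circ$ be
$\Omega$ minus the vertices.

\begin{lemma}\label{lem.monodromy}
If the dessin is reduced, then $j_*[\partial\Omega]=\omega(\N)$, and the
pendant is given by the homomorphism
$\pr\circ j_*\colon\pi_1(\Omega^\circ)\to\Gamma$.
\end{lemma}

\begin{proof}
The loop $\partial\Omega$ reads $x^{\pm1}$ at each solid edge and $y^{\pm1}$ at
each dotted one. The exponent is $+1$ if $j$ moves away from~$\infty$ as the
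edge enters~$\Omega$. This holds for the edges attached to monochrome vertices
and fails for the three edges of an essential gap. So, from the beginning
of~$S_i$ to that of~$S_{i+1}$, the loop reads $a_ig_i$.

Trivialize, up to sign, the homology of the elliptic curves with $j\in\Pi$. The
resulting monodromy $\F\to\Gamma$ is onto, and its kernel is normally generated
by $x^3$ and~$y^2$. Hence it differs from $\pr$ by an automorphism
of~$\Gamma$. This automorphism is inner, because $t$ goes to a Dehn twist and
the non-inner automorphisms take Dehn twists to inverse Dehn twists. We may
therefore assume that the monodromy is $\pr$.

Near the beginning of~$S_i$, the function $1/j$ is a local coordinate, and the
real fibration is determined by the type of the critical point. So the element
$P'_i\in\Gamma$ comparing the canonical basis with our trivialization depends
only on this type. The elements~$P'_i$ satisfy~\eqref{eq.P}. If $S_i$ and
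$S_{i+1}$ start with the same type, it follows that $P_i'P_i\1$ commutes with
$\bm(S_i)$. Apply this to the maximal fibration $\Sq\Sq\Sq\Ra\Sq\La$, which is
algebraic~\cite{Salepci}, and to its dual. Both pairs $\bm(\Sq),\bm(\Ra)$ and
$\bm(\Ci),\bm(\La)$ generate~$\Gamma$, whose center is trivial. Hence
$P'_i=P_i$ for both types.
\end{proof}

\section{The criterion}\label{S.criterion}

\subsection{Charts}
We represent factorizations by graphs, in the manner of Kamada~\cite{Kamada}
and Orevkov~\cite{Orevkov:Hurwitz}. The passage from such a graph to a ramified
covering is in the spirit of Edmonds~\cite{Edmonds}. Fix $\N$ and write
$\omega=\omega(\N)$.

A \emph{chart} is a directed graph in~$\Omega$ with solid and dotted edges.
\emph{Loops}, \emph{i.e.}, closed edges without vertices, are allowed. An inner
vertex is either a $\bullet$-vertex with three incoming solid edges, a
$\circ$-vertex with two incoming dotted edges, or a $\times$-vertex with one
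outgoing edge of each kind. Thus, all edges are directed away from~$\infty$; for
dotted edges this is opposite to the convention for dessins. A path crossing a
solid (dotted) edge reads $x^{\pm1}$ (respectively, $y^{\pm1}$), with
exponent~$+1$ if the edge points to the left of the path. We require that
$\partial\Omega$ read~$\omega$ letter by letter.

A chart defines a homomorphism $\varphi\colon\pi_1(\Omega^\circ)\to\F$, whose
values on a geometric basis form an admissible factorization of~$\omega$.
Every admissible factorization arises in this way. Indeed, realize it by a map
of a punctured disk to $\C\smallsetminus\{0,1\}$ that is standard near the
punctures and the boundary. Then make the map transversal to the two rays and
take their preimage.

Each edge has a left and a right side, so there are four \emph{types} of sides.
Suppose that an arc in the complement of a chart joins two sides of the same
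type. Then the two edges can be cut and \emph{reconnected} along the arc. This
does not change~$\varphi$.

\begin{lemma}\label{lem.loops}
The loops of a chart can be removed without changing~$\varphi$.
\end{lemma}

\begin{proof}
Take an innermost loop. If there is nothing inside, erase it. Otherwise the
region adjacent to it from inside has another boundary circuit. That circuit
meets vertices in the periodic order $\times,\bullet,\times,\circ$, so it has
sides of all four types. Reconnect the loop with one of them. In both cases the
number of loops decreases.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}
Suppose that the fibration is algebraic. By Lemma~\ref{lem.reduced} we may
assume its dessin reduced. The solid and dotted edges in~$\Omega$ form a chart
with $\varphi=j_*$, and Lemma~\ref{lem.monodromy} gives the required
factorization.

Conversely, take a chart without loops that represents the given admissible
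factorization. Decorate the equator according to~$\N$ and the table in
subsection~\ref{s.reduced}. Extend the edges of the chart across the collar to
the real vertices indicated there, and reverse the dotted edges of the chart.
We obtain a graph in~$B_+$ that lacks only the inner bold edges.

Call a corner of a region \emph{vacant} if it lies between two solid edges at a
$\bullet$-vertex or between two dotted edges at a $\circ$-vertex. Each vacant
corner needs one bold edge. Both edges are incoming at a vacant
$\bullet$-corner, and both are outgoing at a vacant $\circ$-corner. Any other
corner has one incoming and one outgoing edge. Hence the vacant corners cut a
boundary circuit of a region into directed paths, each leading from a
$\circ$-vertex to a $\bullet$-vertex. Give an edge the sign $+$ or~$-$ according
to whether it agrees with the orientation of the boundary. The signs of the
paths alternate.

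In each region, choose a sign~$\epsilon$ that occurs in its outer circuit. The
other circuits miss the equator and are not loops, so they all have vacant
corners. Alongside each path of sign~$-\epsilon$, in every circuit, draw a bold
edge from its $\bullet$-end to its $\circ$-end. Each vacant corner receives
exactly one edge. The disks cut off are bounded by directed cycles, and the
boundary of the rest of the region has constant sign~$\epsilon$.

Now double the graph. Properties (1)--(3) hold by construction. The monochrome
vertices sit at the initial points of edges of the chart, and their real
neighbors are $\times$-vertices. So no edge joins two of them, and (4) holds.
The dessin has $2n+2w=12k$ $\times$-vertices. By Theorem~\ref{th.dessins}, it
comes from a curve in~$\Sigma_{2k}$. One of the two covering surfaces has
necklace~$\N$, and it has the given pendant by Lemma~\ref{lem.monodromy}. By
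Theorem~\ref{th.DS}, it is isomorphic to the given fibration. \qed

\medskip
The exponent sums of $x$ and~$y$ in~$\omega$ are $n-3s$ and $n-z-s$. Hence an
admissible factorization with $w$ conjugates of~$t$ has $2k-s$ conjugates
of~$x^3$ and $\frac12(6k-z-s)$ conjugates of~$y^2$. We recover the inequalities
of~\cite{Salepci} and~\cite[\S5.5]{DS}:
\begin{equation}\label{eq.abelian}
s\le2k,\qquad s+z\le6k.
\end{equation}

\subsection{Chord diagrams}
Write the letters of~$\omega$ around a circle, putting a mark in place of each
zigzag. We call $x^{\pm1}$ the \emph{$x$-letters} and $y^{\pm1}$ the
\emph{$y$-letters}. Let $m=n-z+s$ be the number of $y$-letters.

\begin{definition}
A \emph{diagram} on~$\N$ is a set of disjoint chords with ends at $y$-letters
that leaves exactly $w$ $y$-letters \emph{free} and cuts the disk into faces of
weight divisible by~$3$. The \emph{weight} of a face is the sum of the exponents
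of its $x$-letters plus the number of its free letters. A chord is
\emph{positive}, \emph{mixed}, or \emph{negative} if, respectively, none, one, or
both of its ends are~$y\1$. A diagram is \emph{balanced} if it has no negative
chords and no faces of negative weight.
\end{definition}

If $s=w=0$, the diagrams are Ovsienko's dissections into
$3d$-gons~\cite{Ovsienko}. Related systems of chords describe curves with all
singular fibers real in~\cite{DIZ,Zvonilov}. In any diagram,
\begin{equation}\label{eq.weight}
\text{the sum of the weights is }\ n-3s+w=6k-3s.
\end{equation}

Given a diagram~$D$, let $b_1,\dots,b_w$ be the free letters, and let
$\omega_D$ be the word obtained by replacing each of them with~$x$. Let $u_i$ be
the part of~$\omega_D$ that precedes the position of~$b_i$. Then
\begin{equation}\label{eq.free}
\omega=\prod_{i=1}^w u_i(b_ix\1)u_i\1\cdot\omega_D,
\qquad y\1x\1=t,\quad yx\1=y^2t.
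\end{equation}
Removing innermost chords one at a time shows that $\pr\omega_D=1$. Hence
$\BM(D):=(\pr u_itu_i\1)_{i=1}^w$ represents a pendant on~$\N$.

This construction commutes with rotations. Indeed, move the first letter~$a$
of~$\omega$ to the end. If $a$ is not free, $\BM(D)$ is conjugated by $\pr a$.
If it is free, the first factor is $T:=\pr t$. The new factorization is then
obtained by taking $T$ to the end by Hurwitz moves and conjugating by
$T\X=\pr a$.

\begin{proposition}\label{prop.diagrams}
Let $w\le m$. Every pendant of length~$w$ on~$\N$ is represented by $\BM(D)$
for some diagram~$D$. The fibration is algebraic if and only if $D$ can be
chosen balanced.
\end{proposition}

\begin{proposition}\label{prop.stable}
Let $w=6k-n\ge m$. Then $\N$ has exactly one pendant of length~$w$, and the
fibration is algebraic if and only if $s\le2k$.
\end{proposition}

The first assertions of both propositions rest on a theorem of Orevkov. Let
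$\sigma_1,\sigma_2$ be the standard generators of the braid
group~$\mathbb B_3$, and let $\delta=\sigma_2\sigma_1$.

\begin{theorem}[see {\cite[Theorem~2 and Corollary~4]{Orevkov:Hurwitz}}]
\label{th.Orevkov}
Let $W=c_1\ldots c_m$ be a positive word in the three braids
$\delta^i\sigma_1\delta^{-i}$. Consider the factorizations of $W\delta^{-r}$
into conjugates of~$\sigma_1$. If $r\le0$, they are all Hurwitz equivalent. If
$r\ge0$, each is Hurwitz equivalent to $(A_ic_iA_i\1)_{i\in I}$, where $I$ is a
set of positions whose deletion from~$W$ leaves the braid~$\delta^r$, and $A_i$
is the product of the undeleted letters preceding~$c_i$. \pni
\end{theorem}

To apply it, map $\mathbb B_3$ onto~$\Gamma$ by $\sigma_1\mapsto T$,
$\delta\mapsto\X$. The kernel is generated by~$\delta^3$. In $\pr\omega$, write
$T\X$ for each $y$-letter and collect the powers of~$\X$ on the right. We get
$\pr\omega=\bar W\X^c$, where $c=n-3s+m$ and $\bar W$ is the image of a word~$W$
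as above. The number $r:=(m-w)/2$ is an integer because $z+s$ is even, and
\begin{equation}\label{eq.c}
c-2r=6k-3s.
\end{equation}
So $\X^c=\X^{-r}$, and $W\delta^{-r}$ is the only braid of degree~$w$ over
$\pr\omega$. Every pendant of length~$w$ lifts to a factorization of this braid.

\begin{proof}[Proof of Proposition~\ref{prop.stable}]
Since $r\le0$, there is at most one pendant. Apply~\eqref{eq.free} with all $m$
$y$-letters declared free. The remaining word is
$x^c=(x^{-2})^{-r}x^{6k-3s}$, and $x^{-2}=(x\1tx)\cdot y^2\cdot t$. This gives a
pendant of length $m-2r=w$. If $s\le2k$, it is the image of an admissible
factorization. The converse follows from~\eqref{eq.abelian}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.diagrams}]
Take the set~$I$ given by Theorem~\ref{th.Orevkov} and declare the
corresponding $y$-letters free. The resulting factorization has the form
$(\pr u_itu_i\1)$, and the word obtained by replacing the free letters with~$x$
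is trivial in $\Gamma=\Z_3*\Z_2$. As long as this word contains $y$-letters, two
consecutive ones enclose a power of~$x^3$. Join them by a chord, erase this
subword, and repeat. We obtain a diagram~$D$, and the factorization is $\BM(D)$.

If $D$ is balanced, removing innermost chords writes $\omega_D$ as a product of
conjugates of $x^3$ and~$y^2$. By~\eqref{eq.free} and Theorem~\ref{th.main}, the
fibration is algebraic.

Conversely, let the pendant be given by a chart without loops. Its dotted part
consists of arcs of three kinds: chords, arcs from $\partial\Omega$ to a
$\times$-vertex, and \emph{floating} arcs $\times\to\circ\leftarrow\times$. We
first remove the floating arcs.

Let $\alpha$ be a floating arc. Since $w\le m$, there is a chord. Hence there is
a path~$\gamma$, otherwise disjoint from the dotted part, that joins a side of a
chord to a side of~$\alpha$ of the same type. Slide the end of~$\gamma$ half a
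turn about~$\alpha$. The type of the side is preserved, and the intersection
index of~$\gamma$ with the solid part changes by~$\pm1$, depending on the
direction of the turn. So we can make this index zero. Two consecutive
intersections of opposite signs are removed by reconnecting solid edges along
the piece of~$\gamma$ between them. When none is left, reconnect the dotted edges
along~$\gamma$. This replaces $\alpha$ and the chord by two arcs of the second
kind and creates no dotted loops.

Once there are no floating arcs, the chords form a diagram~$D$. No chord is
negative, since an edge cannot point to the boundary at both ends and a dotted
arc has no source in its interior. Counting the ends of the solid edges, we see
that the weight of a face is three times the number of its $\bullet$-vertices.
Thus $D$ is balanced. Finally, remove from~$\Omega$ thin neighborhoods of the
arcs of the second kind. The boundary of the remaining disk reads~$\omega_D$.
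The lassoes that follow this boundary to the removed neighborhoods form a
geometric basis for~$\Omega$ minus the $\times$-vertices, and they give the
factorization $\BM(D)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.algorithm}}
If $w\ge m$, use Proposition~\ref{prop.stable}. Otherwise we must decide whether
a balanced diagram exists. We use a recursion on subwords, similar to those
used for quasipositive words in free groups, \emph{cf.}~\cite{Blank,BG}.

Let $v$ be a subword of~$\omega$ and $0\le q\le w$. Consider the systems of
disjoint chords on~$v$ with $q$ free letters, no negative chords, and all faces
but the outer one of non-negative weight divisible by~$3$. Let $\mu(v,q)$ be the
largest possible weight of the outer face, or $-\infty$ if there is no such
system. Modulo~$3$, the outer weight depends only on $v$ and~$q$, so only its
maximum matters.

We have $\mu(\varnothing,0)=0$, $\mu(\varnothing,q)=-\infty$ for $q>0$, and
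$\mu(x^{\pm1}v,q)=\mu(v,q)\pm1$. If $a$ is a $y$-letter, then $\mu(av,q)$ is the
maximum of $\mu(v,q-1)+1$ (for $q>0$) and of the numbers $\mu(v'',q-q')$. Here
$v=v'bv''$, where $b$ is a $y$-letter, $a$ and~$b$ are not both~$y\1$, and
$\mu(v',q')$ is a non-negative multiple of~$3$. There are $O(n^2(w+1))$ values,
each computed in $O(n(w+1))$ steps. By~\eqref{eq.weight}, a balanced diagram
exists if and only if $\mu(\omega,w)\ge0$. \qed

\subsection{Further observations}\label{s.observations}
For $a,b\ge0$ and $c\ge1$, consider
\[
\N_{a,b,c}=(\Ra\La)^{3a}\,\Sq\,(\Ra\La)^{3b}\,\Ra\,(\Sq\Ra)^{3c-1},
\qquad\omega=x^{6a}\,yx^{6b}y\1\,x^{-3c}.
\]
This is the necklace of a totally real fibration with $k=a+b+c$, $s=3c$, and
$s+z=6k$. \emph{The fibration is algebraic if and only if $2a\ge c$.} The
condition is clearly sufficient. Conversely, an admissible factorization
of~$\omega$ with $w=0$ contains conjugates of~$x^3$ only. So the image
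of~$\omega$ in the wreath product $\langle x\rangle\wr\langle y\rangle$ has no
negative coordinates, and one of its coordinates is $6a-3c$.

The fibration $\N_{0,1,1}$ has $24$ singular fibers,
satisfies~\eqref{eq.abelian}, and is not algebraic. This answers the question
in~\cite[\S6.2]{DS}. Moreover, if $a$ and~$b$ are large, each word of a given
length occurs equally often in $\N_{a,b,2a}$ and in $\N_{a-1,b+1,2a}$, and only
the former is algebraic. Hence no conditions on the numbers of patterns of
bounded length can characterize the algebraic fibrations.

\section{Geometric applications}\label{S.appl}

\subsection{Faces of valency two}\label{s.faces}
Along the boundary of a face of a diagram, $x$-letters alternate with
\emph{items}: chords, zigzags, and free letters. The number of items is the
\emph{valency} of the face. In~$\omega$, each $x$ lies between two stones
(letters~$y$ or zigzags), and each $x\1$ lies between a stone and a
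letter~$y\1$.

Every face has valency at least~$2$. Indeed, a face whose only item is a chord
would have weight~$\pm1$. If there are no chords, then $n\le z+w$, and
$n+w\ge6$ shows that the only face has valency $z+w\ge3$. The graph dual to the
chords is a tree, whence
\begin{equation}\label{eq.valency}
\sum_{\text{faces}}(\val-2)=z+w-2=\kappa.
\end{equation}
Since weights are divisible by~$3$, a face of valency~$2$ is one of the
following:
\begin{itemize}
\item a \emph{link}: a positive chord and a mixed chord, letters $x$ and~$x\1$,
weight~$0$;
\item a \emph{zigzag leaf}: a mixed chord and a zigzag, letters $x$ and~$x\1$,
weight~$0$;
\item a \emph{free leaf}: a positive chord and a free~$y$, two letters~$x$,
weight~$3$.
\end{itemize}
If $\kappa=0$, there are no other faces, so every diagram is balanced. This is
a new proof of the theorem of~\cite{DS} on maximal fibrations.

Consider also a face of valency~$3$ without free letters or negative chords.
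Its weight is~$\pm3$. If the weight is~$3$, all its chords are positive. If it
is~$-3$, each of the three letters~$x\1$ is next to an end~$y\1$ of a chord. So
the face is bounded by three mixed chords. As we go around it, either each chord
starts at~$y\1$ or each chord ends at~$y\1$. We call such a face a
\emph{negative node}.

\subsection{Proof of Theorem~\ref{th.M-1}}
There are $6k-3\ge w$ ovals, so Proposition~\ref{prop.diagrams} applies. It
suffices to show that an arbitrary diagram~$D$ on~$\N$ is unbalanced if and
only if $\N$ satisfies the condition of the theorem. By~\eqref{eq.valency}, one
face~$E$ has valency~$3$ and the others have valency~$2$. Every chord borders a
face of valency~$2$, so no chord is negative. Thus $D$ is unbalanced if and only
if $E$ is a negative node.

\emph{Underline} the free letters and the ends of the mixed chords; in
particular, all letters~$y\1$ are underlined. Call an $x$-letter \emph{regular}
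if exactly one of its two neighbors is underlined. All $x$-letters outside~$E$
are regular. A string of length~$\ell$ accounts for the $\ell+1$ $x$-letters
between two consecutive letters~$y\1$, and an even number of them are regular.
Hence $\ell$ is even if and only if the string has an odd number of irregular
letters.

Suppose that $E$ has no free letters. Then there are $w$ free leaves. If $E$ has
weight~$3$, then $s=2k-w-1$ by~\eqref{eq.weight}, and the condition fails. If
$E$ is a negative node, then $s=2k-w+1$. Its three $x$-letters are irregular.
They are all first or all last in their strings, so they belong to three
distinct strings, and the condition holds.

Suppose that $E$ has a free~$y$. Its two neighbors belong to one string, so at
most two strings have even length.

In the remaining case $E$ has one free letter, which is~$y\1$. Its neighbors
are~$x\1$, and the third $x$-letter is~$x$, since the weight is divisible
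by~$3$. So the other two items are zigzags or positive chords, and both
letters~$x\1$ are regular. At most one string has even length. \qed

\medskip
The next statement shows that the failure for $\kappa=1$ cannot be repaired by
creating or straightening zigzags.

\begin{corollary}
For each $k\ge3$ there is a fibration of defect~$1$ with necklace
\[
\N_k=\Ci^4\,\Sq^4\,\Ci^{4k-6}\,(\Sq\Ci)^{k-3}\,\Sq.
\]
No algebraic fibration with $12k$ singular fibers has this cyclic sequence of
ovals, whatever its zigzags are.
\end{corollary}

\begin{proof}
Here $w=3$ and $\omega=v_0v_0v_{2k-5}$, where $v_i=(yx)^{2i+3}(ye)^{i+1}$. In each
factor~$v_i$, replace the last~$y$ of $(yx)^{2i+3}$ with~$x$. Since $yxe=x\1$, the
resulting word maps to $\pr\bigl((yx)^{2i+1}e(ye)^i\bigr)=\X\1$. So
\eqref{eq.free} gives a pendant. As $s=2k-2$, Theorem~\ref{th.M-1} shows that no
pendant of length~$3$ on~$\N_k$ is algebraic.

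It remains to show that deleting a zigzag from the necklace of an algebraic
fibration of defect~$1$ gives the necklace of an algebraic fibration with the
same~$k$. If a gap next to the zigzag is essential, $\omega$ loses a
subword~$e$. It is thus multiplied by a conjugate of~$e\1$, which is conjugate
to $y^2tx^3$, and Theorem~\ref{th.main} applies. Otherwise a subword $xx$ is
replaced by~$e$. In a balanced diagram, the face containing the zigzag has
valency at most~$3$, hence positive weight. Declare the new letter~$y\1$ free.
The weight drops by~$3$, and the diagram remains balanced.
\end{proof}

\subsection{Proof of Theorem~\ref{th.density}}
All implied constants depend only on~$\kappa$. A \emph{decorated necklace} is a
necklace with a diagram, up to rotation. It determines a fibration. For
large~$k$ we have $w\le m$, so every fibration of defect~$\kappa$ arises in this
way. We count the decorated necklaces and then show that almost all of them are
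determined by their necklaces.

\subsubsection{Generic diagrams}
Associate to a diagram a plane tree. Its vertices are the faces other than
links, and its edges are the chains of links joining them (a chain may be
empty). By~\eqref{eq.valency}, at most $\kappa$ faces have valency greater
than~$2$, and there are at most $z+w=\kappa+2$ zigzag leaves and free leaves. So
the tree has at most $2\kappa+1$ edges. Equality holds exactly when the vertices
are $\kappa+2$ such leaves and $\kappa$ faces whose items are three chords.

The total weight is $O(1)$, so $s=2k+O(1)$ by~\eqref{eq.weight}. Along a chain,
positive and mixed chords alternate. Hence there are $2k+O(1)$ mixed chords and
$4k+O(1)$ links. A decorated necklace is determined by a bounded amount of data
at the vertices, the lengths of the chains, and the choice of the end~$y\1$ of
each mixed chord. Therefore $O(k^{E-1}4^k)$ decorated necklaces have a tree with
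$E$ edges.

Call a decorated necklace \emph{generic} if its tree has $2\kappa+1$ edges and
each chain has at least $k^{2/3}$ links. By the above, the non-generic ones
number $o(k^{2\kappa}4^k)$.

\subsubsection{The count}
A generic decorated necklace with a distinguished leaf is given by the
following data:
\begin{enumerate}
\item a plane trivalent tree with $\kappa+2$ leaves, rooted at a leaf; there are
$\frac{(2\kappa)!}{\kappa!(\kappa+1)!}$ such trees;
\item the set of $w$ free leaves;
\item the set of negative nodes, say $\nu$ of them, and one of the two
arrangements of the ends~$y\1$ at each;
\item for the $i$-th edge, the number~$\ell_i$ of its mixed chords that do not
border a negative node, and the end~$y\1$ of each of these chords;
\item one of two dual necklaces.
\end{enumerate}
The total weight is $3w+3(\kappa-2\nu)$, and $s=\sum\ell_i+3\nu$. So
\eqref{eq.weight} becomes
\[
\textstyle\sum\ell_i=2k-\kappa-w-\nu.
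\]
Conversely, any data satisfying this equation, with long enough chains, give a
generic decorated necklace with $n+w=6k$. (The equation implies that $z+s$ is
even, so both choices in~(5) exist.) The diagram is balanced if and only if
$\nu=0$.

There are asymptotically $(2k)^{2\kappa}/(2\kappa)!$ choices of the
numbers~$\ell_i$. A nontrivial rotational symmetry moves or reverses a long
chain, which is exponentially unlikely in $k^{2/3}$. So almost every decorated
necklace is counted $\kappa+2$ times. For given $w$ and~$\nu$, the number of
generic decorated necklaces is thus asymptotic to
\begin{multline}\label{eq.count}
\frac2{\kappa+2}\cdot\frac{(2\kappa)!}{\kappa!(\kappa+1)!}
\binom{\kappa+2}w\binom\kappa\nu2^\nu\cdot
\frac{(2k)^{2\kappa}}{(2\kappa)!}\,2^{2k-\kappa-w-\nu}\\
=\binom\kappa\nu\binom{\kappa+2}w\,
\frac{2^{\kappa+1-w}}{\kappa!\,(\kappa+2)!}\,k^{2\kappa}4^k.
\end{multline}

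\subsubsection{Uniqueness of the diagram}
\begin{lemma}\label{lem.unique}
Among the generic decorated necklaces $(\N,D)$, the proportion of those for
which $\N$ carries a second diagram with $w$ free letters tends to zero.
\end{lemma}

\begin{proof}
Fix all the data except the ends~$y\1$ in item~(4), and choose these ends
independently at random. Number the $x$-letters cyclically. The four
$x$-letters next to the ends of a chord from item~(4) form a \emph{block}. Their
positions are $a,a+1,b-1,b$, where $\{a,b\}$ and $\{a+1,b-1\}$ belong to the two
adjacent faces. Their exponents are $\epsilon,\epsilon,-\epsilon,-\epsilon$. The
blocks are disjoint, their positions are fixed, and their signs~$\epsilon$ are
independent. All but $O(1)$ $x$-letters lie in blocks.

Call a pair of positions \emph{foreign} if it is not the pair of $x$-letters of
a face of~$D$ of valency~$2$. For a residue~$h$ and an interval~$J$ of
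positions, consider the pairs $\{i,h-i\}$, $i\in J$. Call $(h,J)$ a
\emph{coincidence} if at least $\sqrt k$ of these pairs are foreign and the two
exponents are opposite in every pair.

We estimate the probability of a given coincidence. A foreign pair inside one
block can have opposite exponents only if it is $\{a,b-1\}$ or $\{a+1,b\}$. In
this case the next pair, with $O(1)$ exceptions, has exactly one letter in that
block. Hence, if the probability is not zero, then for large~$k$ at least
$\frac15\sqrt k$ of the pairs join two different blocks. Each block meets at
most four pairs, so we can select $\frac1{35}\sqrt k$ pairs no two of which meet
a common block. They impose independent conditions, each of
probability~$\frac12$. There are $O(k^3)$ choices of $(h,J)$. So, with
probability tending to~$1$, there is no coincidence.

Assume that there is none, and let $D'$ be any diagram on~$\N$ with $w$ free
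letters. All but $O(1)$ $x$-letters lie in links of~$D'$. These links form at
most $2\kappa+1$ chains, and each chain is a family of pairs $\{i,h-i\}$,
$i\in J$, with opposite exponents. So all but $O(\sqrt k)$ $x$-letters lie in
links common to $D$ and~$D'$. The chains of~$D$ have length at least~$k^{2/3}$,
so each of them contains a chord of~$D'$.

Cut the disk along one common chord in each chain of~$D$. We obtain $\kappa+2$
pieces adjacent to one cut and $\kappa$ pieces adjacent to three cuts. Suppose
that a piece has $r$ cuts and contains $q$ items of~$D'$ other than chords. As
in~\eqref{eq.valency}, the sum of $\val-2$ over the faces of~$D'$ in the piece
is $r+q-2$. Hence $q\ge1$ if $r=1$. There are only $\kappa+2$ such items in all,
so $q=1$ whenever $r=1$, and $q=0$ whenever $r=3$.

In a piece with $r=1$, all faces of~$D'$ have valency~$2$. Its chords are
therefore nested, parallel to the cut, and uniquely determined. In a piece with
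$r=3$, one face of valency~$3$ is joined to the cuts by chains of
$\lambda_1,\lambda_2,\lambda_3$ links. The three boundary arcs of the piece carry
$\lambda_i+\lambda_j+1$ $x$-letters, and these numbers determine
the~$\lambda_i$. Thus $D'=D$.
\end{proof}

\subsubsection{End of the proof}
Discard the non-generic decorated necklaces and those whose necklace has a
second diagram. They account for $o(k^{2\kappa}4^k)$ fibrations. The remaining
ones have distinct necklaces, so they give distinct fibrations. By
Proposition~\ref{prop.diagrams}, such a fibration is algebraic if and only if
its only diagram is balanced, that is, $\nu=0$.

The count~\eqref{eq.count} depends on~$\nu$ only through the factor
$\binom\kappa\nu$. So, for each~$w$, the proportion of algebraic fibrations
tends to $2^{-\kappa}$. Summing~\eqref{eq.count} over $\nu$ and~$w$ gives the
constant $2^\kappa\cdot2^{\kappa+1}(3/2)^{\kappa+2}=\frac92\cdot6^\kappa$. \qed

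\subsection{Proof of Theorem~\ref{th.third}}
If $n\le2k$, then $m\le2n\le w$ and $s\le n\le2k$. Every such fibration is
algebraic by Proposition~\ref{prop.stable}.

If $2k<n\le3k$, take $\N=\Ra^n$. Then $m=s=n\le w$, and the same proposition
gives a non-algebraic fibration.

If $3k<n\le6k$, take $\N=\Ra^w(\Sq\Ra)^{n-3k}$, so that
$\omega=e^w(yxe)^{n-3k}$. Replacing the $w$ letters~$y\1$ of~$e^w$ with~$x$ gives
$x^{-3k}$. By~\eqref{eq.free} there is a pendant of length~$w$. Since $s=3k$, the
fibration violates~\eqref{eq.abelian}. \qed

\end{document}
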